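# Unique factorization of cubical areas by connected components

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balabonski and Haucourt proved that cubical areas, up to permutation of coordinates, form a free commutative monoid with infinitely many irreducible elements. We give a short proof from the definitions. To each area we attach a graph on its coordinates. Cartesian product becomes disjoint union of graphs, and the irreducible factors are the projections onto the connected components.

## 1. The theorem and previous work

Fix a set $A$. A *relation* on a finite set $V$ of coordinates is a **nonempty** set $S\subseteq A^V$. The product of relations $S$ and $T$ on disjoint sets $V$ and $W$ is
$$S\times T=\{x\in A^{V\cup W} : x|_V\in S,\ x|_W\in T\}.$$
Up to bijective renaming of coordinates, relations form a commutative monoid $\mathcal H(A)$. Its neutral element is the only relation on $\varnothing$. Numbering the coordinates identifies $\mathcal H(A)$ with the *homogeneous monoid* of [1], which also excludes the empty set.

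A *cube* is a product of nonempty intervals of $\mathbb R$, of any type. A *cubical area* is a relation over $\mathbb R$ that is a finite union of cubes. Cubical areas form a submonoid $\mathtt{Are}$ of $\mathcal H(\mathbb R)$.

**Theorem** (Balabonski–Haucourt [1, Theorems 1 and 2]). *For every set $A$, the commutative monoid $\mathcal H(A)$ is free. The commutative monoid $\mathtt{Are}$ is free and has infinitely many irreducible elements.*

**Known results.** The proof in [1] first treats $\mathcal H(A)$, by showing that irreducible and prime elements coincide. It then reaches $\mathtt{Are}$ through maximal cubes, a Galois connection and a lemma on pure submonoids. Haucourt and Ninin [4] develop the approach through homogeneous languages further and apply it to isothetic regions, where a graph replaces the real line. Ninin's algorithm [4, 5] finds the factors from the maximal cubes of the complement.

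For finite relations with named coordinates, unique factorization is also known in database theory. Olteanu, Koch and Antova [6] prove it by refining one factorization with another. Gurov and Markov [3] describe the finest factorization as the least fixed point of an operator on partitions.

**What is new.** The contribution is the proof in Section 2. A single graph gives existence, uniqueness and an explicit description of the factors, for both monoids at once. The proof cites no result. It uses no primality criterion, induction on dimension, common refinement or maximal cubes. Section 3 compares it with the earlier proofs.

**Sources of the idea.** The graph is built from minimal forbidden partial points, which are familiar objects. They are the minimally infeasible partial evaluations of aggregation theory [2]. For $A=\{0,1\}$ they are the negated prime implicates, a known means of finding Parikh's finest splitting of a theory [7]. Lemma 1 is analogous to the standard description of the minimal non-faces of a join of simplicial complexes. Linking coordinates that occur in a common obstruction is also the idea behind the algorithms in [3, 4, 5]. Here that idea proves the theorem itself.

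## 2. The proof

Let $S$ be a relation on $V$. For $B\subseteq V$, write $S_B=\{x|_B:x\in S\}$ for its projection. Since relations are nonempty, each factor of a product is the projection onto that factor's coordinates. A projection of a cubical area is a cubical area: delete the unwanted intervals from each cube.

A *partial point* is a map from a subset of $V$ to $A$. It is *forbidden* if no point of $S$ extends it. The empty map is never forbidden. A *conflict* is a forbidden partial point with no forbidden proper restriction.

> The graph $G(S)$ has vertex set $V$. Two distinct coordinates are adjacent when some conflict is defined on both.

Call $S$ *connected* if $G(S)$ has exactly one component. This property is unchanged by renaming coordinates.

**Lemma 1.** *If $S=P_1\times\dots\times P_k$, then $G(S)$ is the disjoint union of the graphs $G(P_i)$.*

*Proof.* Let $u_i$ be the part of a partial point $u$ on the coordinates of $P_i$. Then $u$ is forbidden for $S$ if and only if some $u_i$ is forbidden for $P_i$. Such a $u_i$ is itself forbidden for $S$, so a minimal forbidden $u$ equals one of its parts. Hence the conflicts of $S$ are exactly the conflicts of the $P_i$. ∎

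**Lemma 2.** *$S=\prod_B S_B$, where $B$ runs over the components of $G(S)$.*

*Proof.* The inclusion $\subseteq$ is clear. A point $x\notin S$ is forbidden, so, as $V$ is finite, it restricts to a conflict. The domain of this conflict is a clique, so it lies in one component $B$. Then $x|_B\notin S_B$. ∎

**Proof of the theorem.** Let $M$ be $\mathcal H(A)$ or $\mathtt{Are}$, and let $S$ represent an element of $M$.

By Lemma 2, $S=\prod_B S_B$. These factors belong to $M$, being projections. By Lemma 1, $G(S_B)$ is the component of $G(S)$ on $B$, so each $S_B$ is connected.

Now take any factorization of this element into connected elements. After renaming coordinates, it reads $S=P_1\times\dots\times P_k$. By Lemma 1, the coordinate sets of the $P_i$ are the components $B$ of $G(S)$. Hence the $P_i$ are the $S_B$, up to order.

So every element of $M$ is a product of connected elements in exactly one way, up to order. That is, $M$ is free on its connected elements, which are therefore its irreducible elements. Finally, the intervals $[0,t]$ with $t>0$ are distinct elements of $\mathtt{Are}$. They are connected because their graphs have one vertex. ∎

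The only property of the submonoid $M$ that we used is closure under projection. The same proof therefore applies to finite unions of products of arcs of a circle, or of connected subsets of a graph.

## 3. Comparison with the earlier proofs

**The proof through primes and maximal cubes.** The steps correspond as follows.

| Task | In [1] | Here |
|---|---|---|
| Existence | Induction on dimension | Lemma 2 |
| Uniqueness | Irreducibles are prime, primes are irreducible, and a criterion for freeness | Lemma 1 |
| Passage to cubical areas | Monoid of coverings, maximal cubes, Galois connection, pure submonoids | A projection of a cube is a cube |
| Identifying the factors | Search through subsets of coordinates | Components of $G(S)$ |

The third step of [1] rests on two further facts: maximal cubes are compatible with products, and a cubical area has only finitely many maximal cubes. We need neither.

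The route through primes also needs a cancellation argument, although the criterion quoted in [1, §3.2] omits it. To see this, consider the commutative monoid $\langle a,b\mid a^2b=ab^2\rangle$. Its defining relation preserves both the length of a word and the set of letters in it. It follows that the irreducibles and the primes are both exactly $a$ and $b$. They generate the monoid, yet it is not free. In our proof, cancellation is a consequence of the theorem and never has to be checked.

**The proof by refinement.** The papers [3, 6] concern finite relations and do not treat cubical areas. The argument of [6] is short, and it can be adapted to cubical areas using the projection remark of Section 2. It has two stages: split repeatedly until no factor splits, then intersect two possible outcomes to show that they agree. Identifying the outcome takes a further argument in both papers. Our proof writes the factors down at once, and reduces their uniqueness to that of the components of a graph.

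The choice of obstruction is what makes this possible. Gurov and Markov use minimal correlated *sets of coordinates*. They show that merging overlapping ones need not give a factorization, so they iterate on quotient relations and prove a fixed point theorem. With minimal forbidden *partial points*, one merge is enough, by Lemma 2.

## 4. Two consequences

Neither is needed for the theorem.

### Ninin's criterion

The *support* of a cube is the set of coordinates where its interval is not $\mathbb R$. For cubical areas, the criterion behind the algorithm of [4, 5] now has a short proof.

**Corollary.** *Let $S$ be a cubical area. Join two coordinates when both lie in the support of some maximal cube disjoint from $S$. The components of this graph are the coordinate sets of the irreducible factors of $S$.*

*Proof.* Let $C$ be a maximal cube disjoint from $S=\prod_B S_B$. Some $C_B$ is disjoint from $S_B$, and then $C=C_B\times\mathbb R^{V\setminus B}$ by maximality. So each support lies in a component of $G(S)$.

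Conversely, let $u$ be a conflict with domain $D$. The cube $\{u\}\times\mathbb R^{V\setminus D}$ is disjoint from $S$. It lies in a maximal such cube by Zorn's lemma, since the union of a nonempty chain of cubes is a cube. The support $E$ of this maximal cube is contained in $D$, and $u|_E$ is forbidden. Thus $E=D$, and every edge of $G(S)$ is an edge of the new graph. The two graphs therefore have the same components. ∎

### Concurrent programs

In a PV program [1], each process holds a set of semaphores that depends on its position in $[0,\infty)$. It holds none at position $0$. The *model* of the program is the cubical area of position vectors at which each semaphore has fewer holders than its arity. Arities are at least $2$, and a mutex is a semaphore of arity $2$.

Negative positions give only one-coordinate conflicts, which contribute no edges. A partial point with nonnegative values is forbidden exactly when its own processes already overload a semaphore, since otherwise it can be extended by zeros. It follows that $S_B$ is the model of the subprogram formed by the processes in $B$. So the irreducible factors are models of actual subprograms.

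This determines the decompositions of the benchmark families of [1, §4.3] at every size. Take $k\ge2$ nonempty groups of processes, where each member of group $i$ runs
$$P(a_i).P(b).V(b).V(a_i)$$
and each $a_i$ is a mutex.

* **Suppose $b$ has arity $k+1$.** Any $k+1$ holders of $b$ include two from one group, and these already overload their mutex. So the edges come exactly from pairs of processes holding the same $a_i$. The graph is a disjoint union of $k$ cliques, and the groups give the irreducible factors. Example 1 of [1] is the case of two groups of two.

* **Suppose $b$ has arity $k$.** Choosing one holder of $b$ from each group gives a conflict. So any two processes from different groups are adjacent, and the model is irreducible.

For the dining philosophers, two neighbours holding their common fork form a conflict. The graph is therefore connected, and the model is irreducible.
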